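\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Alph{theorem}}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Lagrangian grids and symplectic packings]{Lagrangian grids and symplectic packings by star-shaped domains}
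\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Entov and Verbitsky, the fraction of an irrational symplectic torus that can be filled by a given star-shaped domain does not depend on the torus. This fraction equals $1$ for balls, ellipsoids and polydisks. We show that in dimension four it takes every value in $(0,1]$. We also show that packings of a four-ball by many equal copies of a smooth star-shaped domain can have arbitrarily small optimal density. Both statements follow from the existence of star-shaped sets of measure zero that are almost as hard to pack as a solid cube. These sets are cones over products of planar grids. Our main result is an asymptotically sharp volume inequality for disjoint embeddings of such products. It also implies that they satisfy Poincar\'e recurrence, with an explicit bound on the frequency of returns.
\end{abstract}

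\maketitle
\tableofcontents

\section{Introduction}

A set $K\subset\R^4$ is called \emph{star-shaped} if $tK\subset K$ for all $t\in[0,1]$. A \emph{smooth star-shaped domain} is a set of the form $\{t\xi\mid \xi\in S^3,\ 0\le t\le r(\xi)\}$, where $r$ is a smooth positive function. By a symplectic embedding of a compact set we mean a symplectic embedding of some neighborhood of it.

\begin{definition}
Let $W\subset\R^4$ be a compact domain and $M$ a symplectic four-manifold of finite volume. The \emph{$k$-th packing number} of $M$ with respect to $W$ is
$$
p_k(W,M):=\sup_s\frac{k\Vol(sW)}{\Vol(M)},
$$
where $s$ runs over the positive numbers for which there exist $k$ symplectic embeddings $sW\to M$ with disjoint images.
\end{definition}

There are two situations in which packing obstructions are known to disappear for the standard shapes. The first one is the limit of large $k$. If $W$ is a ball, then $p_k(W,M)\to1$ for every $M$ \cite[Rem. 1.5.G]{MP}. If moreover $M$ is compact and connected with smooth boundary, then $p_k(W,M)=1$ for all large $k$ \cite{Biran,Edtmair}. See \cite{BH} for ellipsoids. This exact equality can fail when the boundary of $M$ is rough \cite{CGH,Edtmair}. The problem of deciding which shapes other than balls satisfy $p_k\to1$ was posed, for convex shapes, in \cite[Problem 3]{CHLS}.

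The second situation is that of a \emph{linear torus} $\R^4/\Lambda$, where $\Lambda$ is a lattice. Such a torus is called \emph{irrational} if its symplectic class is not proportional to a rational one. Packings of linear tori by balls and ellipsoids are obstructed only by volume \cite{LMS,EV1,EV2}. Entov and Verbitsky also considered arbitrary shapes. They deduced from Ratner's theorem that, when $H^2(W,\R)=0$, the number $p_1(W,\R^4/\Lambda)$ is the same for all irrational tori \cite[Subsection 3.2]{EV1}. We denote it by $\nu(W)$. They proved that $\nu(W)=1$ for polydisks and cubes, which leaves open the question whether $\nu(W)=1$ for every shape.\footnote{To our recollection, the question appears in this form in Verbitsky's talks on \cite{EV1}.} A shape with a cavity wastes volume for a trivial reason, so we consider the question for star-shaped domains.

We show that the answer is negative. In fact, a star-shaped set can keep almost all of its packing obstructions after it has lost all of its volume.

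\begin{theorem}[Theorem \ref{null set}]\label{A}
Let $U\subset\R^4$ be a bounded open star-shaped set and $0<V<\Vol(U)$. Then there is a compact star-shaped polyhedron $K\subset U$ of measure zero with the following property. If $N$ disjoint copies of $K$ embed symplectically into a ball or a linear torus $M$, then
$$
NV\le\Vol(M).
$$
\end{theorem}

When $U$ is a cube, the constant $V$ cannot be taken larger than $\Vol(U)$, because cubes tile $\R^4$. By thickening $K$ we obtain counterexamples in both situations described above.

\begin{theorem}[Theorem \ref{smooth}]\label{B}
For every $\eps>0$ there exists a smooth star-shaped domain $W\subset\R^4$ such that:
\begin{itemize}
\item $p_k(W,M)<\eps$ for every $k$, if $M$ is a ball or a linear torus;
\item $\limsup_{k\to\infty}p_k(W,M)<\eps$, if $M$ is the complex projective plane or a bounded open subset of $\R^4$ whose boundary has measure zero.
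\end{itemize}
Moreover, the function $\nu$ takes every value in $(0,1]$ on smooth star-shaped domains.
\end{theorem}

Smooth domains that pack balls and tori badly can also be obtained from the contact forms of large systolic ratio constructed in \cite{ABHS}, combined with ECH capacities \cite{Hutchings}. We have not found this observation in the literature, and we record it in Remark \ref{ECH}. It gives neither a set of measure zero nor the sharp constant of Theorem \ref{A}. Our domains are far from convex, and \cite[Problem 3]{CHLS} itself is not decided here.

The polyhedron $K$ is a cone over a union of \emph{Lagrangian grids}. A grid of order $n$ and mesh $a$ is a product $G=\Gamma\times\Gamma'\subset\R^2\times\R^2$ of two connected planar graphs, each of which has $n\ge2$ bounded faces, all of area $a$. Opshtein and Schlenk \cite{OS} studied such products as Lagrangian barriers. We prove that a grid behaves as though it had volume at least $(n-1)^2a^2$. Let $\PP^2(R)$ be the complex projective plane with the Fubini--Study form for which a line has area $R$. When $R$ is an integer, we call an embedding of $G$ into $\PP^2(R)$ \emph{integral} if every loop in its image bounds a disk of integer area.

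\begin{theorem}[Theorem \ref{main}]\label{C}
Let $R$ be a positive integer, and let $G_1,\dots,G_N$ be grids of mesh $1$ and of orders $n_1,\dots,n_N$, where $N\ge1$. Suppose that they admit integral symplectic embeddings into $\PP^2(R)$ with disjoint images. Then $R>3$ and
$$
2\sum_{i=1}^N(n_i-1)^2\le(R-3)^2.
$$
\end{theorem}

The proof of Theorem \ref{C} compares the genus of a pseudoholomorphic curve with its area. A thin neighborhood of a grid can be identified with the affine surface $X$ obtained from $\PP^1\times\PP^1$ by removing $n+1$ horizontal and $n+1$ vertical lines (Lemma \ref{model}). We distribute $d(d+3)/2$ points among these neighborhoods and pass a curve of degree $d$ through them. Its area inside a thin neighborhood may be very small. Its topology there cannot be small: a curve through $k$ very general points of $X$ carries at least about $k+2(n-1)\sqrt k$ disjoint independent circles (Propositions \ref{algebraic} and \ref{analytic}). The total number of circles exceeds the genus, so they cut the curve into many pieces. Integrality allows at most $dR$ pieces, and the inequality follows.

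Several ingredients of this argument have predecessors. Bounding the number of pieces of a curve by the periods of a Lagrangian is an idea of Cieliebak and Mohnke \cite{CM}. Curves through many points detect volume in the theory of ECH capacities \cite{Hutchings}. McLean \cite{McLean} produced algebraic curves on an affine variety as limits of pseudoholomorphic curves.

Our last result is dynamical. The Lagrangian Poincar\'e recurrence conjecture of Ginzburg and Viterbo (see \cite{GG}) predicts that a closed Lagrangian submanifold meets infinitely many of its iterates under a compactly supported Hamiltonian diffeomorphism. It is false in general \cite{BS,Schmitz}. Its analog for grids in a ball is true.

\begin{theorem}[Corollary \ref{recurrence}]\label{D}
Let $\psi$ be a symplectomorphism of an open ball $B\subset\R^4$, and $G\subset B$ a grid of order $n$ and mesh $a$. Then the set of $k\in\Z$ with $\psi^k(G)\cap G\ne\emptyset$ has bounded gaps, and its lower density is at least $(n-1)^2a^2/\Vol(B)$.
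\end{theorem}

Section \ref{prelim} contains the results on holomorphic curves that we quote, and the affine model for a neighborhood of a grid. Section \ref{curves} deals with curves on this model and involves no symplectic topology. Theorems \ref{C} and \ref{D} are proved in Section \ref{inequality}. We deduce Theorems \ref{A} and \ref{B} in Section \ref{packings}.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}

We equip $\R^4=\R^2\times\R^2$ with the forms $\lambda_0=x_1dy_1+x_2dy_2$ and $\omega_0=d\lambda_0$. The volume of a symplectic four-manifold is $\frac12\int\omega^2$, and \emph{area} always means symplectic area. The open ball $B(R)=\{\pi|z|^2<R\}$ has volume $R^2/2$. It is symplectomorphic to the complement of a line in $\PP^2(R)$. Loops and disks are piecewise smooth. If $R$ is an integer, the area of a disk in $\PP^2(R)$ is determined modulo $\Z$ by its boundary.

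On a complex manifold $(X,I)$ we put $d^c\rho=-d\rho\circ I$. If $\tau$ is a regular value of a function $\rho$ on a Riemann surface, then $d^c\rho$ is positive on the oriented boundary of $\{\rho\le\tau\}$. Riemann surfaces are allowed to be disconnected. The genus of a closed surface is the sum of the genera of its components.

\subsection{Holomorphic curves}

\begin{prop}[{\cite{Gromov}; see also \cite{McDuff}}]\label{existence}
Let $J$ be a smooth compatible almost complex structure on $\PP^2(R)$, and let $\Pi$ be a set of $d(d+3)/2$ points, where $d\ge1$. Then there exist a closed Riemann surface $\Sigma$ of genus at most $(d-1)(d-2)/2$ and a $J$-holomorphic map $u\colon\Sigma\to\PP^2(R)$ of total area $dR$ which is non-constant on each component and whose image contains $\Pi$.
\end{prop}

The references provide an embedded curve of degree $d$, hence of genus $(d-1)(d-2)/2$, when $J$ and $\Pi$ are generic. The statement above follows by Gromov compactness: one normalizes the limit curve and discards its constant components.

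\begin{prop}[{\cite{Bishop}; see also \cite[\S\S15, 18]{Chirka}}]\label{Bishop}
Let $Y$ be a smooth projective surface with a K\"ahler form, $D\subset Y$ a divisor, and $X_1\subset X_2\subset\dots$ an exhaustion of $X=Y\setminus D$ by open sets. Let $Z_j\subset X_j$ be closed analytic curves of uniformly bounded area that pass through a fixed point. Then a subsequence of the $Z_j$ converges, locally in the Hausdorff sense, to an analytic subset $Z\subset X$ of pure dimension one and finite area. The closure of $Z$ in $Y$ is analytic, so $Z$ is algebraic.
\end{prop}

\begin{prop}[{\cite[Ch. III, \S\S1--2]{ACGH}}]\label{classical}
Let $L$ be a line bundle of degree $\ell$ on a smooth connected projective curve $C$ of genus $g$.
\begin{itemize}
\item[(1)] \emph{(Clifford)} If $h^0(L)>0$ and $h^1(L)>0$, then $h^0(L)\le\ell/2+1$.
\item[(2)] \emph{(Castelnuovo)} If $g\ge1$, and $L$ is globally generated and maps $C$ birationally onto its image, then $h^0(L)\le2+\ell^2/(2g)$.
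\end{itemize}
\end{prop}

Part (2) is a weak form of Castelnuovo's bound: a non-degenerate curve of degree $\ell$ in $\PP^r$, $r\ge2$, has geometric genus at most $\ell^2/(2r-2)$.

\subsection{Lagrangian grids}

\begin{df}
Let $n\ge2$ and $a>0$. A \emph{grid of order $n$ and mesh $a$} is a product $G=\Gamma\times\Gamma'\subset\R^2\times\R^2$, where $\Gamma$ and $\Gamma'$ are finite connected embedded graphs with smooth edges, each having exactly $n$ bounded faces, all of area $a$. The \emph{weight} of $G$ is
$$
w(G):=(n-1)^2a^2.
$$
\end{df}

\begin{ex}\label{cube}
Write a cube $Q\subset\R^4$ with edges parallel to the axes as a product of two squares. Divide each square into $n=r^2$ equal squares, and take the product of the two resulting graphs. This is a grid in $Q$ of weight $(1-r^{-2})^2\Vol(Q)$.
\end{ex}

\begin{df}\label{def model}
A \emph{model of order $n$} consists of the following data:
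\begin{itemize}
\item the surface $Y=\PP^1\times\PP^1$ with a K\"ahler form $\omega$;
\item a divisor $D\subset Y$ formed by $n+1$ horizontal and $n+1$ vertical lines;
\item a smooth function $\rho$ on $X=Y\setminus D$ which tends to $+\infty$ at $D$ and satisfies $dd^c\rho=\omega|_X$.
\end{itemize}
We write $\lambda=d^c\rho$ and $X_\tau=\{\rho<\tau\}$. We always place the two lines at infinity in $D$, so that $X$ is an affine open subset of $\CC^2$.
\end{df}

\begin{lemma}\label{model}
Let $R$ be an integer, $G$ a grid of order $n$ and mesh $1$, and $\phi\colon G\to\PP^2(R)$ an integral symplectic embedding. Then for every neighborhood of $\phi(G)$ there exist a model of order $n$ and a symplectic embedding $f$ of $(X,\omega)$ into this neighborhood such that
\begin{equation}\label{periods}
\area(\Delta)\equiv\int_\gamma\lambda\pmod\Z
\end{equation}
for every loop $\gamma$ in $X$ and every disk $\Delta$ in $\PP^2(R)$ bounded by $f\circ\gamma$.
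\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $F_0,\dots,F_n$ be the faces of $\Gamma$ in $\R^2\cup\{\infty\}$, with $\infty\in F_0$. Each of them is an open disk. Remove from each $F_i$ a smooth closed disk, which for $i=0$ contains $\infty$ in its interior. What remains of the plane is an open neighborhood $P$ of $\Gamma$, and it is arbitrarily thin if the removed disks are large. Put $\eps_i=\area(P\cap F_i)>0$. The group $H_1(P,\Z)$ is generated by the boundaries of the bounded faces, which are loops in $\Gamma$.

Each end of $P$ has a collar symplectomorphic to a small punctured disk. Filling in the punctures gives a sphere with a smooth area form $\sigma$ and points $q_0,\dots,q_n$ whose complement is $P$. Identify this sphere with $\PP^1$, preserving the orientation and sending $q_0$ to $\infty$. Since $\sum\eps_i=\int\sigma$, the equation of currents
$$
dd^c\rho_1=\sigma-\sum_{i=0}^n\eps_i\delta_{q_i}
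$$
has a solution. In a coordinate $\zeta$ centered at $q_i$, this solution is the sum of $-\frac{\eps_i}{2\pi}\log|\zeta|$ and a smooth function. Hence $\rho_1$ tends to $+\infty$ at the punctures.

Let $\gamma_i$ be the boundary of a small disk of area $\delta$ around $q_i$, where $i\ge1$. Then $\int_{\gamma_i}d^c\rho_1=\delta-\eps_i$. In the plane, $\gamma_i$ encloses a collar of area $\delta$ together with the removed disk, whose area is $1-\eps_i$. Thus $\int_{\gamma_i}x_1dy_1=\delta+1-\eps_i$. The loops $\gamma_i$ generate $H_1(P,\Z)$, so the closed form $x_1dy_1-d^c\rho_1$ has integer periods.

\textbf{Step 2.} Construct $P'$, $\sigma'$ and $\rho_2$ from $\Gamma'$ in the same way. Then $X=P\times P'$, $\omega=\sigma\oplus\sigma'$ and $\rho=\rho_1+\rho_2$ form a model, and $\lambda_0-\lambda$ has integer periods on $X$. If $P$ and $P'$ are thin enough, then $f:=\phi|_X$ is defined and takes values in the given neighborhood.

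By Stokes' theorem, the class of $\area(\Delta)-\int_\gamma\lambda_0$ in $\R/\Z$ defines a homomorphism on $H_1(X,\Z)$. For a loop in $G$ both terms are integers, because $\phi$ is integral and the mesh is $1$. Such loops generate $H_1(X,\Z)$. So the homomorphism vanishes, and (\ref{periods}) follows.
\end{proof}

\section{Curves on a product of punctured lines}\label{curves}

In this Section we fix a model of order $n\ge2$ and put
$$
c:=2(n-1).
$$
The bundle of logarithmic $2$-forms $\Omega^2_Y(\log D)$ is isomorphic to $\mathcal O(n-1,n-1)$, so it is very ample.

\subsection{Algebraic curves through very general points}

Let $Z\subset X$ be a closed irreducible algebraic curve. We denote by $\mu\colon C\to Y$ the normalization of its closure, by $g$ the genus of $C$, and by $E$ the reduced divisor $\mu^{-1}(D)$. Let $e=\deg E$. If the closure of $Z$ has bidegree $(h_1,h_2)$, put $h=h_1+h_2$. Consider the line bundles
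$$
L=\mu^*\Omega^2_Y(\log D),\qquad\mathcal N=\Omega^1_C(E)\otimes L^{-1},
$$
and let $\ell=\deg L=(n-1)h$. One of the two projections $C\to\PP^1$ is surjective, so $e\ge n+1$. On the other hand, $e\le\deg\mu^*D=(n+1)h$. Therefore
\begin{equation}\label{e}
3\le e\le3\ell.
\end{equation}

\begin{df}
For an irreducible curve $Z$ as above, put $\kappa(Z)=g+e-1$. For a reducible curve, let $\kappa(Z)$ be the sum of these numbers over its components.
\end{df}

The normalization of $Z$ contains $\kappa(Z)$ disjoint simple closed curves with linearly independent homology classes. On each component one takes a circle on each handle and a circle around each puncture but one.

\begin{lemma}\label{general points}
For every $k$ there is a set $\Pi\subset X$ of $k$ points with the following property. If an irreducible curve $Z\subset X$ contains $j\ge1$ points of $\Pi$, then
$$
h\ge2\sqrt j-2\qquad\text{and}\qquad h^0(C,\mathcal N)\ge j.
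$$
\end{lemma}

\begin{proof}
We impose countably many non-empty Zariski open conditions on a point of $X^k$.

First, we require that no $(h_1+1)(h_2+1)$ points of $\Pi$ lie on a curve of bidegree $(h_1,h_2)$. Then $j\le(h_1+1)(h_2+1)\le(h/2+1)^2$, which is the first inequality.

By stratifying Hilbert schemes, we can distribute all the maps $\mu\colon C\to Y$ among countably many algebraic families of the following kind. The base $T$ is smooth and irreducible, $\mathcal C\to T$ is a smooth projective family of connected curves, and $F\colon\mathcal C\to Y$ is a morphism such that the reduced preimage $\mathcal E$ of $D$ is finite and \'etale over $T$. For each family and each $j\le k$, consider the evaluation map from the $j$-fold fiber power of $\mathcal C\setminus\mathcal E$ over $T$ to $X^j$. Our second requirement is that no $j$-tuple of distinct points of $\Pi$ lie in the closure of the image of a non-dominant evaluation map.

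Now let $Z$ contain $j$ points of $\Pi$. The evaluation map of its family is then dominant, and its source is smooth and irreducible. At a general point $(t,x_1,\dots,x_j)$ of the source this map is a submersion, and $\mu_t=F|_{C_t}$ is an immersion at each $x_i$.

To a vector $\xi$ tangent to $T$ at $t$ we associate a section $s_\xi$ of $\mathcal N_t=\mathcal Hom(L_t,\Omega^1_{C_t}(E_t))$. Locally, lift $\xi$ to a holomorphic vector field $\tilde\xi$ along $C_t$ which is tangent to $\mathcal E$. For a local section $\Theta$ of $\Omega^2_Y(\log D)$, put
$$
s_\xi(\Theta)=(\iota_{\tilde\xi}F^*\Theta)|_{C_t}.
$$
Two lifts differ by a vector field tangent to $C_t$, so the result does not depend on the lift. It has at most simple poles on $E_t$, since $F^*\Theta$ is logarithmic along $\mathcal E$. The section $s_\xi$ vanishes at $x_i$ if and only if $dF(\tilde\xi)$ lies in the image of $d\mu_t$ at $x_i$.

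Since the evaluation map is a submersion, for each $i$ there is a vector $\xi$ such that $s_\xi$ is non-zero at $x_i$ and vanishes at the other $j-1$ points. Hence $h^0(\mathcal N_t)\ge j$ for general $t$. By semicontinuity this holds for all $t\in T$.
\end{proof}

\begin{lemma}\label{irreducible}
Let $\Pi$ be as in Lemma \ref{general points}, and let $Z$ be an irreducible curve containing $j\ge1$ points of $\Pi$. Then
$$
\kappa(Z)-j\ge\max\bigl(1,\ c\sqrt j-12c^2\bigr).
$$
\end{lemma}

\begin{proof}
The bundle $\mathcal N$ has degree $2g-2+e-\ell$, and it is Serre dual to $L(-E)$. By the Riemann--Roch theorem, $h^0(\mathcal N)=\kappa(Z)-\ell+h^0(L(-E))$. Lemma \ref{general points} now gives
\begin{equation}\label{RR}
\kappa(Z)-j\ge\ell-h^0(L(-E)).
\end{equation}
We have $h^1(L(-E))=h^0(\mathcal N)>0$. If $L(-E)$ has a non-zero section, then Clifford's theorem and (\ref{e}) show that $h^0(L(-E))\le(\ell-e)/2+1\le\ell/2$. So in all cases
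\begin{equation}\label{half}
\kappa(Z)-j\ge\ell/2>0.
\end{equation}
In particular, the integer $\kappa(Z)-j$ is at least $1$.

For the second bound we may assume that $\sqrt j\ge12c$ and $\kappa(Z)-j<c\sqrt j$, as otherwise it is obvious. Then $\ell<2c\sqrt j$ by (\ref{half}), and $e<6c\sqrt j\le j/2$ by (\ref{e}). It follows that $g=\kappa(Z)+1-e>j/2$. The bundle $L$ is the pullback of a very ample bundle by a map which is birational onto its image. Castelnuovo's bound therefore applies, and
$$
h^0(L(-E))\le h^0(L)\le2+\ell^2/j\le2+4c^2.
$$
Finally, $\ell=ch/2\ge c\sqrt j-c$ by Lemma \ref{general points}. Substituting into (\ref{RR}), we get
$$
\kappa(Z)-j\ge c\sqrt j-c-2-4c^2\ge c\sqrt j-12c^2.\qedhere
$$
\end{proof}

\begin{prop}\label{algebraic}
Let $\eps>0$. For every sufficiently large $k$ there is a set $\Pi\subset X$ of $k$ points such that every algebraic curve $Z\subset X$ containing $\Pi$ satisfies
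$$
\kappa(Z)\ge k+2(1-\eps)(n-1)\sqrt k.
$$
\end{prop}

\begin{proof}
Take $\Pi$ from Lemma \ref{general points}. Let $Z_1,\dots,Z_r$ be the components of $Z$ that meet $\Pi$, and let $Z_i$ contain $j_i$ of its points. Since $\sum j_i\ge k$, we have
$$
\kappa(Z)-k\ge\sum_{i=1}^r\bigl(\kappa(Z_i)-j_i\bigr).
$$
Each summand is at least $1$, so we are done if $r\ge c\sqrt k$.

Suppose that $r<c\sqrt k$. The numbers $j_i\le k^{1/4}$ add up to at most $ck^{3/4}$, so the remaining ones add up to at least $k-ck^{3/4}$. For each of the remaining indices, Lemma \ref{irreducible} gives $\kappa(Z_i)-j_i\ge c\sqrt{j_i}\,(1-12ck^{-1/8})$. The square root is subadditive. Hence, for large $k$,
$$
\kappa(Z)-k\ge c\,(1-12ck^{-1/8})\sqrt{k-ck^{3/4}}\ge(1-\eps)c\sqrt k.\qedhere
$$
\end{proof}

\subsection{Curves in large sublevel sets}

The curves that arise in Section \ref{inequality} are holomorphic only in a relatively compact part of $X$. The next statement transfers the bound of Proposition \ref{algebraic} to them. No assumption on their topology or on their multiplicities is needed.

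\begin{prop}\label{analytic}
Let $\Pi\subset X$ be a non-empty finite set, and let $m$ be a positive integer such that $\kappa(Z)\ge m$ for every algebraic curve $Z\supset\Pi$. Fix $A_0>0$. Then the following holds for all sufficiently large $\tau$. Let $u\colon S\to X_\tau$ be a proper holomorphic map from a Riemann surface, non-constant on each component, of area at most $A_0$, and with $\Pi\subset u(S)$. Then $S$ contains $m$ disjoint simple closed curves which are linearly independent in $H_1(S,\R)$.
\end{prop}

\begin{proof}
Suppose that there are counterexamples $u_j\colon S_j\to X_{\tau_j}$ with $\tau_j\to\infty$. Their images $Z_j$ are closed analytic curves of area at most $A_0$. By Proposition \ref{Bishop}, we may assume that they converge to an algebraic curve $Z\supset\Pi$. Let $\widetilde Z$ be the normalization of $Z$. It is a smooth affine curve.

On each component of $\widetilde Z$ select one of the two coordinates of $\CC^2$ which is non-constant there. Choose disjoint smooth simple closed curves $\gamma_1,\dots,\gamma_m\subset\widetilde Z$ with independent homology classes. We can arrange that they avoid the critical points of the selected coordinates and the preimages of the singular points of $Z$. Thus we may regard them as curves in the smooth locus of $Z$.

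\textbf{Step 1.} We claim that there are regular $1$-forms $\theta_1,\dots,\theta_m$ on $X$ such that $\int_{\gamma_\alpha}\theta_\beta=\delta_{\alpha\beta}$.

The cokernel of the pullback map $H^0(X,\Omega^1)\to H^0(\widetilde Z,\Omega^1)$ is a finitely generated $\mathcal O(X)$-module supported at the singular points of $Z$. So the image contains every form that vanishes to sufficiently high order at the finitely many points lying over the singular points. Since $\widetilde Z$ is affine, every class in $H^1(\widetilde Z,\CC)$ is represented by a regular $1$-form. By subtracting the differential of a regular function with prescribed jets, we can make the representative vanish to any given order at these points. Hence every class in $H^1(\widetilde Z,\CC)$ is represented by the pullback of a form on $X$, and the claim follows.

\textbf{Step 2.} We lift each $\gamma=\gamma_\alpha$ to $S_j$. Say that the selected coordinate is the first one. Let $A$ be a thin compact annulus around $\gamma$ in the smooth locus of $Z$. The vertical direction is transverse to $A$. So for small $\delta>0$ the map
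$$
A\times\{|t|\le\delta\}\to X,\qquad(x,t)\mapsto x+(0,t),
$$
is a holomorphic embedding, and its image meets $Z$ only in $A$. We call this image the tube around $\gamma$, and use $(x,t)$ as coordinates on it. The $m$ tubes can be taken disjoint.

Since $Z_j\to Z$, for large $j$ the curve $Z_j$ meets the interior of the tube, and the maximum $\delta_j$ of $|t|$ on its intersection with the tube tends to zero. In particular, $Z_j$ avoids $\{|t|=\delta\}$. It follows that $x\circ u_j$ is a proper map from the preimage of the interior of the tube to the interior of $A$. This map is non-constant on each component, because $S_j$ has no compact components. So it is a finite branched covering.

Perturb $\gamma$ slightly in the $C^1$ topology to make it avoid the branch values, and let $\gamma_\alpha^j\subset S_j$ be a component of its preimage. This is a simple closed curve which covers the perturbed curve with some degree $d_\alpha^j\ge1$. For fixed $j$, the curves $\gamma_1^j,\dots,\gamma_m^j$ are disjoint.

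\textbf{Step 3.} Let $\theta$ be a holomorphic $1$-form on $X$. Let $H$ be the function on the tube obtained by integrating the $dt$-component of $\theta$ from $t=0$. Then
$$
\theta=x^*(\theta|_A)+dH+t\eta,
$$
where $\eta$ is a holomorphic $1$-form without $dt$-component. Integrating over $\gamma_\alpha^j$, we obtain
$$
\frac1{d_\alpha^j}\int_{\gamma_\alpha^j}u_j^*\theta=\int_{\gamma_\alpha}\theta+O(\delta_j).
$$
By Step 1, the matrix $\bigl(\int_{\gamma_\alpha^j}u_j^*\theta_\beta\bigr)$ is invertible for large $j$. The forms $u_j^*\theta_\beta$ are holomorphic $1$-forms on a Riemann surface, hence closed. So the curves $\gamma_\alpha^j$ are independent in $H_1(S_j,\R)$. This contradicts the choice of $u_j$.
\end{proof}

\section{The volume inequality for grids}\label{inequality}

\subsection{Grids in the projective plane}

\begin{thrm}\label{main}
Let $R$ be a positive integer, and let $G_1,\dots,G_N$ be grids of mesh $1$ and of orders $n_1,\dots,n_N$, where $N\ge1$. Suppose that they admit integral symplectic embeddings into $\PP^2(R)$ with disjoint images. Put $V=\sum(n_i-1)^2$. Then $R>3$ and $2V\le(R-3)^2$.
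\end{thrm}

\begin{proof}
\textbf{Step 1. The curve.} By Lemma \ref{model}, there are models $X^1,\dots,X^N$ of orders $n_1,\dots,n_N$ which embed symplectically into $\PP^2(R)$, have disjoint images and satisfy (\ref{periods}). We identify them with their images. The functions $\rho$ and the forms $\lambda$ are then defined on the union of the $X^i$.

Fix $\eps\in(0,1)$. For a large integer $t$, put
$$
d=2Vt,\qquad k=t(2Vt+3),\qquad k_i=(n_i-1)^2k.
$$
Then $\sum k_i=Vk=d(d+3)/2$. Proposition \ref{algebraic} provides sets $\Pi_i\subset X^i$ of $k_i$ points and integers
\begin{equation}\label{mi}
m_i\ge k_i+2(1-\eps)(n_i-1)^2\sqrt k
\end{equation}
such that $\kappa(Z)\ge m_i$ for every algebraic curve $Z\subset X^i$ through $\Pi_i$. Choose $\tau$ so large that $\Pi_i\subset X^i_\tau$ and that Proposition \ref{analytic} applies to every pair $(\Pi_i,m_i)$ with $A_0=dR$.

Let $J$ be a compatible almost complex structure on $\PP^2(R)$ which agrees with the complex structure of $X^i$ on the compact set $\{\rho\le\tau\}\subset X^i$, for every $i$. Apply Proposition \ref{existence} to $J$ and $\bigcup\Pi_i$, and let $u\colon\Sigma\to\PP^2(R)$ be the resulting curve. Put $S_i=u^{-1}(X^i_\tau)$. The map $u\colon S_i\to X^i_\tau$ is proper and holomorphic, and by unique continuation it is non-constant on each component. Hence $S_i$ contains $m_i$ disjoint simple closed curves which are independent in $H_1(S_i,\R)$. We call them the \emph{marked circles}.

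\textbf{Step 2. The outer components.} Choose a regular value $\tau'<\tau$ of $\rho\circ u$ which exceeds all its values on the marked circles. The sets $S_i'=\{\rho\circ u\le\tau'\}\subset S_i$ are disjoint compact surfaces with boundary. Let $Q\subset\Sigma$ be the complement of their interiors. We claim that $Q$ has at most $dR$ components.

For a component $Q_0$ of $Q$, put
$$
I(Q_0)=\area(u|_{Q_0})+\sum_{\gamma\subset\partial Q_0}\int_\gamma u^*\lambda,
$$
where each circle $\gamma$ is oriented as a part of the boundary of $\bigcup S_i'$. The first term is positive. The other terms are positive too, since $u^*\lambda=d^c(\rho\circ u)$ on $S_i$. Now attach a disk to $u(Q_0)$ along each loop $u(\gamma)$. The result is a cycle, so its area lies in $R\Z$. By (\ref{periods}), this area is congruent to $I(Q_0)$ modulo $\Z$. Thus $I(Q_0)$ is a positive integer. By Stokes' theorem,
$$
\sum_{Q_0}I(Q_0)=\area(u|_Q)+\sum_i\area(u|_{S_i'})=dR.
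$$
This proves the claim.

\textbf{Step 3. The genus.} Cut $\Sigma$ along all the marked circles. We claim that every resulting piece meets $Q$. Suppose that some piece does not. Being connected, it lies in a single $S_i'$. Its boundary is a combination of marked circles which is null-homologous in $S_i$. By independence, all the coefficients vanish, so the piece lies on both sides of each marked circle adjacent to it. Its closure is then a component of $\Sigma$ which is mapped into $X^i_\tau$. This is impossible, because $X^i$ is affine and $u$ is non-constant on each component.

Each component of $Q$ lies in one piece. So by Step 2 there are at most $dR$ pieces. Consider the graph whose vertices are the pieces and whose edges are the marked circles. Its first Betti number is at least $\sum m_i-dR+1$, and at most the genus of $\Sigma$. Therefore
$$
\sum_im_i\le\frac{(d-1)(d-2)}2+dR-1=\frac{d(d+3)}2+d(R-3).
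$$
Together with (\ref{mi}), this yields
$$
2(1-\eps)V\sqrt k\le d(R-3).
$$
In particular, $R>3$. Since $d\le\sqrt{2Vk}$, we conclude that $(1-\eps)\sqrt{2V}\le R-3$. It remains to let $\eps$ tend to zero.
\end{proof}

\subsection{Grids in a ball}

A symplectic embedding $\phi$ of a grid $G$ into $\R^4$ is called \emph{exact} if $\phi^*\lambda_0-\lambda_0$ integrates to zero over every loop in $G$. This is automatic when $\phi$ extends symplectically to a simply connected open set.

\begin{cor}\label{ball}
Let $G_1,\dots,G_N$ be grids of the same mesh. If they admit exact symplectic embeddings into a ball $B$ with disjoint images, then $\sum w(G_i)\le\Vol(B)$.
\end{cor}

\begin{proof}
Both sides scale in the same way, so we may assume that the mesh is $1$. Let $B=B(R)$, and embed it into $\PP^2(\lceil R\rceil)$. The exact embeddings become integral ones. By Theorem \ref{main}, we have $\lceil R\rceil>3$ and $2\sum w(G_i)\le(\lceil R\rceil-3)^2\le R^2$.
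\end{proof}

By Example \ref{cube}, the inequality of Corollary \ref{ball} cannot be improved by a constant factor.

\begin{cor}\label{recurrence}
Let $\psi$ be a symplectomorphism of an open ball $B$, and $G\subset B$ a grid. Put
$$
\mathcal R=\{k\in\Z\mid\psi^k(G)\cap G\ne\emptyset\}.
$$
Then $\Z$ is covered by at most $\Vol(B)/w(G)$ translates of $\mathcal R$. In particular, $\mathcal R$ has bounded gaps and lower density at least $w(G)/\Vol(B)$.
\end{cor}

\begin{proof}
Every iterate of $\psi$ is exact on $G$. By Corollary \ref{ball}, if the sets $\psi^{k_1}(G),\dots,\psi^{k_N}(G)$ are pairwise disjoint, then $N\le\Vol(B)/w(G)$. Take such a collection with $N$ maximal. For every $k\in\Z$ the set $\psi^k(G)$ meets some $\psi^{k_i}(G)$, which means that $k\in k_i+\mathcal R$.
\end{proof}

\begin{rmk}
Corollary \ref{recurrence} applies already for $n=2$. For example, it applies to the immersed Lagrangian torus which is the product of two figure-eight curves with lobes of equal area. The excluded case $n=1$ is that of the Clifford torus. There the bundle $\Omega^2_Y(\log D)$ is trivial and our argument gives no bound. In particular, it does not bound the number of disjoint integral Lagrangian tori, a problem raised in \cite{HK}.
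\end{rmk}

\section{Packings by star-shaped sets}\label{packings}

\subsection{Cones over grids}

\begin{thrm}\label{null set}
Let $U\subset\R^4$ be a bounded open star-shaped set and $0<V<\Vol(U)$. Then there is a compact star-shaped polyhedron $K\subset U$ of measure zero with the following properties.
\begin{itemize}
\item[(1)] If $N$ disjoint copies of $K$ embed symplectically into a ball or a linear torus $M$, then $NV\le\Vol(M)$.
\item[(2)] Let $M$ be $\PP^2(1)$, or a bounded open subset of $\R^4$ whose boundary has measure zero. Suppose that $s_j\to0$ and that $N_j$ disjoint copies of $s_jK$ embed symplectically into $M$. Then $\limsup N_js_j^4V\le\Vol(M)$.
\end{itemize}
\end{thrm}

\begin{proof}
\textbf{Step 1. The construction.} Choose finitely many disjoint closed cubes in $U\setminus\{0\}$, of the same size and with edges parallel to the axes, whose total volume exceeds $V$. Place in each cube the grid of Example \ref{cube}, with the same large $r$. These grids have the same mesh $a$, and their total weight is at least $V$. Let $K$ be the union of all segments joining the origin to points of the grids. It is a compact star-shaped polyhedron of dimension at most three, contained in $U$.

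The metric neighborhoods of $K$ are star-shaped, hence simply connected. So every symplectic embedding $K\to\R^4$ is exact on the grids. Corollary \ref{ball} now gives (1) for balls.

\textbf{Step 2. Tori.} Let $M=\R^4/\Lambda$. Each of the $N$ embeddings lifts to $\R^4$. All the $\Lambda$-translates of the lifted copies of $K$ are pairwise disjoint. As $R\to\infty$, the number of these translates contained in $B(R)$ is
$$
(1+o(1))\,N\,\frac{\Vol(B(R))}{\Vol(M)}.
$$
Applying Step 1 to $B(R)$ and letting $R\to\infty$, we get $NV\le\Vol(M)$.

\textbf{Step 3. The projective plane.} Let $M=\PP^2(1)$. Let $s_j'\le s_j$ be the largest positive number for which $R_j=1/(as_j'^2)$ is an integer. Then $s_j'/s_j\to1$. Since $K$ is star-shaped, $s_j'K\subset s_jK$, so $N_j$ disjoint copies of $s_j'K$ embed into $M$.

Multiply all symplectic forms by $R_j$. The grids in these copies become grids of mesh $1$ embedded into $\PP^2(R_j)$. The embeddings are integral, because a loop $\gamma$ in a grid bounds a disk in the cone, and the area of this disk is the integer $\int_\gamma\lambda_0$. The total weight of the grids is at least $N_js_j'^4VR_j^2$. By Theorem \ref{main}, it is at most $R_j^2/2$. Hence $N_js_j'^4V\le1/2=\Vol(M)$.

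\textbf{Step 4. Open subsets of $\R^4$.} Choose a ball $B$ containing the closure $\overline M$, and fix an integer $r'\ge2$. Tile $\R^4$ by cubes of side $s_j\sqrt a\,(r'+1)$. In each tile contained in $B\setminus\overline M$, take the concentric cube of side $s_j\sqrt a\,r'$ together with its grid of order $r'^2$. These grids are pairwise disjoint. Their mesh is $as_j^2$, the same as for the grids in $s_jK$. As $j\to\infty$, their total weight tends to
$$
\frac{(r'^2-1)^2}{(r'+1)^4}\Vol(B\setminus\overline M).
$$
Apply Corollary \ref{ball} to these grids together with the grids in the $N_j$ copies of $s_jK$. Let $j\to\infty$, and then let $r'\to\infty$. We obtain
$$
\limsup_{j\to\infty}N_js_j^4V\le\Vol(B)-\Vol(B\setminus\overline M)=\Vol(M).\qedhere
$$
\end{proof}

\begin{rmk}
Let $U$ be the open unit cube centered at the origin. By \cite[Subsection 3.2]{EV1}, every compact subset of $U$ embeds into every irrational torus of volume at least $1$. So the polyhedron $K$ embeds into all irrational tori of volume at least $1$, and into no linear torus of volume less than $V$. Here $V$ can be taken as close to $1$ as we like.
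\end{rmk}

\subsection{Smooth star-shaped domains}

\begin{thrm}\label{smooth}
For every $\eps>0$ there is a smooth star-shaped domain $W$ such that:
\begin{itemize}
\item[(1)] $p_k(W,M)<\eps$ for all $k$, if $M$ is a ball or a linear torus;
\item[(2)] $\limsup_{k\to\infty}p_k(W,M)<\eps$, if $M$ is the projective plane or a bounded open subset of $\R^4$ whose boundary has measure zero.
\end{itemize}
The function $\nu$ takes every value in $(0,1]$ on smooth star-shaped domains.
\end{thrm}

\begin{proof}
Take $K$ from Theorem \ref{null set}, with $V=1$. The radial projection of the grids to $S^3$ is a compact set of measure zero. Choose a smooth positive function $r$ on $S^3$ which exceeds $\max_K|x|$ on this set, is at most $2\max_K|x|$ everywhere, and is very small outside a small neighborhood of this set. The corresponding domain $W$ contains $K$, and we can arrange that $\Vol(W)<\eps$.

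If $k$ disjoint copies of $sW$ embed into $M$, then so do $k$ disjoint copies of $sK$. For a ball or a linear torus, Theorem \ref{null set} (1) gives $ks^4\le\Vol(M)$ after rescaling. Hence $p_k(W,M)\le\Vol(W)$. In the situation of (2), the inequality $ks^4\Vol(W)\le\Vol(M)$ forces $s$ to tend to zero as $k\to\infty$. So Theorem \ref{null set} (2) gives $\limsup p_k(W,M)\le\Vol(W)$.

For the last statement, let $W_t$ be the domain defined by the function $(1-t)+tr$, where $t\in[0,1]$. If two domains satisfy $b^{-1}W'\subset W''\subset bW'$ with $b\ge1$, then $\nu(W'')\ge b^{-8}\nu(W')$, and symmetrically. Hence $\nu(W_t)$ is continuous in $t$. We have $\nu(W_0)=1$ by \cite[Subsection 3.1]{EV1}, and $\nu(W_1)<\eps$ by (1). So every value in $[\eps,1]$ is attained, and $\eps$ is arbitrary.
\end{proof}

\begin{rmk}\label{ECH}
Here is the other route to part (1) of Theorem \ref{smooth} that was mentioned in the Introduction. Let $T_{\min}$ be the least action of a closed characteristic on the boundary of a smooth star-shaped domain $W$. Suppose that $N$ disjoint copies of $W$ embed into $B(R)$. The monotonicity and disjoint union properties of the ECH capacities $c_k$, together with their values on a ball \cite{Hutchings}, give
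$$
NT_{\min}\le Nc_1(W)\le c_N(B(R))\le R\sqrt{2N}.
$$
Thus $NT_{\min}^2\le4\Vol(B(R))$, and one passes to tori as in Step 2 of the proof of Theorem \ref{null set}. By \cite{ABHS}, the ratio $T_{\min}^2/\Vol(W)$ can be arbitrarily large.
\end{rmk}

\begin{rmk}
Two cases remain out of reach of our method. The first is that of convex domains. A convex domain which contains the grid of Example \ref{cube} contains the whole cube, so that grid gives no obstruction beyond volume. The second is that of irrational K3 surfaces, to which the theorem of Entov and Verbitsky also applies. Our argument for tori passes to the universal cover, and we know of no substitute for this step on a simply connected manifold.
\end{rmk}

\end{document}
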